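\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{A fourth moment theorem for character ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C=C^{-1}$ be a conjugacy class of an arbitrary finite group, and let $W$ be the normalized character ratio on $C$ of a Plancherel distributed representation. We prove that unless $C$ lies in an abelian normal subgroup, the Kolmogorov distance from $W$ to the normal law is at most $7\sqrt{E(W^4)-3+3/|C|}$. The exponent is optimal, and for classes inside abelian normal subgroups no finite number of moments forces normality. A martingale along a chain of centralizers gives versions for conjugation invariant random walks and for several classes at once.
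\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Its Plancherel measure gives each irreducible representation $\rho$ the mass $\frac{\dim(\rho)^2}{|G|}$. Let $C$ be a nonidentity conjugacy class which is real, meaning that $C=C^{-1}$, and put
\[ W_C=\frac{|C|^{1/2}\chi^{\rho}(C)}{\dim(\rho)}, \]
where $\rho$ is Plancherel distributed and $\chi^\rho$ is its character. This random variable has mean $0$ and variance $1$. It is a uniformly chosen eigenvalue of the Cayley graph of $(G,C)$, divided by the square root of the degree \cite{DS}. For instance, if $C$ is the class of transpositions of $S_3$, then $W_C$ takes the values $\sqrt3,0,-\sqrt3$ with probabilities $\frac16,\frac23,\frac16$.

The basic result about these random variables concerns the symmetric groups.

\begin{theorem}\label{kerov} (\cite{K}; see also \cite{Ho}, \cite{IO}) Let $W_k$ denote $W_C$ for the class of $k$-cycles of $S_n$. For fixed $r$, as $n\to\infty$ the variables $W_2,\dots,W_r$ converge jointly to independent standard normal variables. \end{theorem}

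For transpositions, Fulman obtained an error term of order $n^{-1/4}$ by Stein's method \cite{F1}, and of order $n^{-s}$ for all $s<\frac12$ by martingales \cite{F2}. The rate $n^{-1/2}$ was then reached in \cite{SS} and \cite{F3}. For longer cycles the paper \cite{F4} proves the rate $n^{-1/4}$ and conjectures $n^{-1/2}$. The rate $n^{-1/4}$ was extended to Jack measure in \cite{DF}.

The paper \cite{F2} asks how close $W_C$ is to normal for a general pair $(G,C)$. It writes $W_C$ as the last term of a martingale along a suitable chain of subgroups. The increments are controlled there only for transpositions, using explicit formulas, and it is left open whether the method can treat several classes together. The closest general result known to us is Theorem 3.13 of \cite{F4}. It bounds the distance to normality in terms of an auxiliary irreducible character and the two step probabilities of the walk generated by $C$. To use it, one must find a good character for the group at hand.

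We show that no auxiliary data are needed. One number suffices, namely
\[ E(W_C^4)=\frac{\#\{(a,b,c,d)\in C^4: ab=cd\}}{|C|^2}. \]
Throughout, $\Phi$ is the standard normal distribution function and
\[ \kappa(C)=E(W_C^4)-3+\frac{3}{|C|}. \]

\begin{theorem}\label{main} Let $G$ be any finite group, and let $C$ be a real conjugacy class which is not contained in an abelian normal subgroup. Then $\kappa(C)>0$, and for all real $x$,
\[ |P(W_C\le x)-\Phi(x)|\le 7\sqrt{\kappa(C)}. \]
In particular, along any sequence of such pairs $(G,C)$ with $|C|\to\infty$ and $E(W_C^4)\to3$, the variable $W_C$ is asymptotically standard normal. \end{theorem}

The proof uses neither character formulas nor the classification of finite simple groups. Section \ref{sharp} shows that the square root and the term $3/|C|$ are both needed. It also shows that the hypothesis on $C$ cannot be replaced by the convergence of any finite number of moments. As special cases of Theorem \ref{main} we obtain the rate conjectured in \cite{F4} for $k$-cycles, and a central limit theorem for wreath products $H\wr S_n$ in which $H$ is arbitrary and may grow with $n$.

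There is a similar result for walks whose steps come from many classes. Call a class function $w:G\to[0,\infty)$ {\it admissible} if $w(g^{-1})=w(g)$, $\sum_g w(g)^2=1$, and $w$ vanishes on every abelian normal subgroup. For any class function $u$ put
\[ W_u=\sum_{g\in G}u(g)\frac{\chi^\rho(g)}{\dim(\rho)}, \]
and for admissible $w$ put
\[ \kappa(w)=E(W_w^4)-3+3\sum_g w(g)^4. \]
Thus $W_w$ is a normalized random eigenvalue of the walk with step distribution proportional to $w$. If $w$ is $|C|^{-1/2}$ times the indicator of $C$, then $W_w=W_C$ and $\kappa(w)=\kappa(C)$.

\begin{theorem}\label{general} There is an absolute constant $A$ with the following property. Let $w$ be an admissible function on a finite group. Let $u$ be a class function with $u(g^{-1})=\overline{u(g)}$, $\sum_g|u(g)|^2=1$ and $|u|\le Kw$ (for example $u=w$ and $K=1$). Then for all real $x$,
\[ |P(W_u\le x)-\Phi(x)|\le A\left(K^4\kappa(w)\right)^{1/5}. \] \end{theorem}

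\begin{cor}\label{multi} Fix $r$. Consider a sequence of finite groups, each with distinct real classes $C_1,\dots,C_r$, none contained in an abelian normal subgroup. Suppose that each $|C_i|\to\infty$ and that
\[ E(W_{C_1}+\cdots+W_{C_r})^4\to3r^2. \]
Then $W_{C_1},\dots,W_{C_r}$ converge jointly to independent standard normal variables. \end{cor}

Theorem \ref{general} and Corollary \ref{multi} are proved with martingales, and Theorem \ref{kerov} follows from them by a short count. So the method of \cite{F2} does extend to general groups and to several dimensions. We have not obtained the optimal exponent in this generality.

\medskip
{\bf Conjecture 1:} In Theorem \ref{general} the exponent $\frac15$ can be replaced by $\frac12$.
\medskip

Two earlier lines of work should be compared with these results. In probability, convergence of the fourth moment implies normality for multiple Wiener integrals \cite{NP} and, under a negligibility condition, for degenerate $U$-statistics \cite{dJ}. Quantitative forms, whose use of the spectrum of a Markov operator we follow, appear in \cite{L}, \cite{DP}, \cite{Do}. In those settings the independent variables or the Markov operator are given, whereas here they have to be extracted from the fourth moment itself.

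In group theory, Larsen's alternative \cite{Ka} says that a closed subgroup of $O(d)$, $d\ge3$, whose trace has fourth moment $3$ is either finite or contains $SO(d)$. In the second case the trace is nearly normal for large $d$. Theorem \ref{main} can be read as a dual statement, in which classes and characters are exchanged and abelian normal subgroups supply the exceptions.

Our starting point is the Hurwitz moves
\[ ab=(aba^{-1})\,a=b\,(b^{-1}ab). \]
They show that $E(W_C^4)$ is at least about $3$, and that it is close to $3$ only if most pairs of elements of $C$ commute. In that case the centralizer of an element of $C$ contains most of $C$, though by hypothesis not all of it. Such centralizers take over the role of the subgroup $S_{n-1}$ of $S_n$.

The paper is arranged as follows. Section \ref{moments} derives the consequences of a small fourth moment. Section \ref{mart} builds the chain of centralizers and proves Theorem \ref{general} and Corollary \ref{multi}. Section \ref{walk} proves an inequality for random walks on the set of irreducible representations, which Section \ref{stein} combines with Stein's method to prove Theorem \ref{main}. Section \ref{examples} treats wreath products and cycles, and Section \ref{sharp} examines sharpness.

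\section{Character ratios and fourth moments}\label{moments}

We write elements of the group algebra $\CC G$ as $y=\sum_g y(g)g$. Put $y^*=\sum_g\overline{y(g)}g^{-1}$ and $\tr(y)=y(1)$. Then $\tr$ is the normalized trace of the regular representation, and $\tr(yz^*)=\sum_g y(g)\overline{z(g)}$.

A central element $y$ acts in $\rho$ as the scalar $\sum_g y(g)\chi^\rho(g)/\dim(\rho)$. This identifies the center of $\CC G$ with the algebra of functions on $\Irr(G)$, the set of irreducible representations. Since $\rho$ occurs $\dim(\rho)$ times in the regular representation, $\tr$ becomes expectation under Plancherel measure. We use this identification freely.

In this section and the next, $w$ is admissible with support $S$, $\kappa=\kappa(w)$, and $W=W_w=\sum_{a\in S}w(a)a$. We write $W^2(g)$ for the coefficient of $g$ in $W^2$.

A {\it relation} is a quadruple $(a,b,c,d)\in S^4$ with $ab=cd\ne1$, and its {\it weight} is $w(a)w(b)w(c)w(d)$. Since $W^2(1)=1$,
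\begin{equation}\label{fourth} E(W^4)=\sum_gW^2(g)^2=1+(\mbox{total weight of the relations}). \end{equation}
Call a relation {\it forced} if $c=a$ or $d=a$, that is, if $(c,d)$ is $(a,b)$ or $(aba^{-1},a)$.

\begin{lemma}\label{forced} The relations which are not forced have total weight at most $\kappa$. \end{lemma}

\begin{proof} A pair $(a,b)\in S^2$ with $b\ne a^{-1}$ begins two forced relations if $b\ne a$, and one if $b=a$. Each has weight $w(a)^2w(b)^2$, because $w$ is a class function. So the forced relations have total weight at least
\[ 2\Big(1-\sum_aw(a)^4\Big)-\sum_aw(a)^4. \]
Now use (\ref{fourth}). \end{proof}

For $a\in S$ let
\[ p(a)=\sum_{b:\,ab\ne ba}w(b)^2. \]
This is constant on conjugacy classes. If an element commutes with all of its conjugates, then these conjugates commute with each other and generate an abelian normal subgroup. Hence each $a\in S$ fails to commute with one of its conjugates, and in particular $p(a)>0$.

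\begin{prop}\label{commute} One has $0<\sum_{a\in S}w(a)^2p(a)\le\kappa$. \end{prop}

\begin{proof} If $a,b\in S$ do not commute, then $(a,b,b,b^{-1}ab)$ is a relation of weight $w(a)^2w(b)^2$. It is not forced, since $b\ne a$ and $b^{-1}ab\ne a$. Apply Lemma \ref{forced}. \end{proof}

The next lemma says that a small part of the sum defining $W^2$ is close to a constant. Both main proofs use it.

\begin{lemma}\label{mask} Let $m:S\times S\to[0,1]$ and $M=\sum_{a,b\in S}m(a,b)w(a)w(b)\,ab$. Then
\[ \sum_{g\ne1}M(g)^2\le\sum_{g\ne1}M(g)W^2(g)\le\kappa+2\sum_{a,b\in S}m(a,b)w(a)^2w(b)^2. \] \end{lemma}

\begin{proof} The first inequality holds because $0\le M(g)\le W^2(g)$. The middle expression is the sum, over relations $(a,b,c,d)$, of $m(a,b)$ times the weight. Relations which are not forced contribute at most $\kappa$, by Lemma \ref{forced}. Each pair $(a,b)$ begins at most two forced relations, and these have weight $w(a)^2w(b)^2$. \end{proof}

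\section{Centralizers and martingales}\label{mart}

This section proves Theorem \ref{general}. Let $u$ be as in that theorem, let $H_0\subseteq H_1\subseteq\cdots\subseteq H_n=G$ be any chain of subgroups, and put
\[ Y_j=\sum_{a\in H_j}u(a)a. \]
The element $Y_j$ is self-adjoint and central in $\CC H_j$, so it commutes with $Y_0,\dots,Y_{j-1}$. Hence $\CC G$ has an orthonormal basis of common eigenvectors for left multiplication by the $Y_j$. Choosing a basis vector uniformly at random turns the $Y_j$ into real random variables such that
\[ E\big(F(Y_0,\dots,Y_n)\big)=\tr\big(F(Y_0,\dots,Y_n)\big) \]
for all polynomials $F$. In particular $Y_n$ has the law of $W_u$.

The following is Theorem 2.1 of \cite{F2}, without the assumption made there that the class meets each $H_j$ in at most one class. For transpositions and the chain of symmetric groups, the increments are multiples of the Jucys--Murphy elements.

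\begin{prop}\label{ismart} The sequence $(Y_0,\dots,Y_n)$ is a martingale. \end{prop}

\begin{proof} The variables take finitely many values, so any function $Z$ of $Y_0,\dots,Y_{j-1}$ is a polynomial in them and lies in $\CC H_{j-1}$. The element $Y_j-Y_{j-1}$ is supported outside $H_{j-1}$. Therefore $\tr((Y_j-Y_{j-1})Z)=0$. \end{proof}

We need a chain for which the increments are small. Put
\[ S_j=S\cap(H_j\setminus H_{j-1}),\qquad v_j=\sum_{a\in S_j}w(a)^2. \]

\begin{lemma}\label{chain} The chain can be chosen so that $S\cap H_0=\emptyset$ and $\sum_jv_j^2\le\kappa$. \end{lemma}

\begin{proof} List the elements of $S$ as $d_1,\dots,d_n$ with $p(d_1)\ge\cdots\ge p(d_n)$. Let $H_j$ be the centralizer of $\{d_{j+1},\dots,d_n\}$.

Let $a\in S$, and let $d_i$ be a conjugate of $a$ which does not commute with $a$. Then $a\notin H_0$. More precisely $a\in S_j$, where $j\ge i$ is the largest index such that $a$ does not commute with $d_j$. No element of $S_j$ commutes with $d_j$, so
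\[ v_j\le p(d_j)\le p(d_i)=p(a). \]
By Proposition \ref{commute},
\[ \sum_jv_j^2=\sum_j\sum_{a\in S_j}w(a)^2v_j\le\sum_{a\in S}w(a)^2p(a)\le\kappa. \qedhere \]
\end{proof}

We use a theorem of Heyde and Brown. It is the case $\delta=1$ of the result of Haeusler \cite{Ha} applied in \cite{F2}.

\begin{theorem}\label{HB} (\cite{HB}) Let $X_1,\dots,X_n$ be martingale differences with respect to $\mathcal F_0\subseteq\cdots\subseteq\mathcal F_n$, with $\sum_jE(X_j^2)=1$. Put $V=\sum_jE(X_j^2|\mathcal F_{j-1})$. There is an absolute constant $A_0$ such that for all real $x$,
\[ |P(X_1+\cdots+X_n\le x)-\Phi(x)|\le A_0\Big(\sum_jE(X_j^4)+E(V-1)^2\Big)^{1/5}. \] \end{theorem}

\begin{proof}[Proof of Theorem \ref{general}] Take the chain of Lemma \ref{chain}, so that $Y_0=0$. Let $\mathcal F_j$ be generated by $Y_0,\dots,Y_j$, and put
\[ X_j=Y_j-Y_{j-1}=\sum_{a\in S_j}u(a)a,\qquad Q=\sum_jX_j^2. \]
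Each $S_j$ is closed under inversion, so $E(Q)=Q(1)=\sum_a|u(a)|^2=1$.

Let $m(a,b)$ be $1$ if $a$ and $b$ lie in the same $S_j$, and $0$ otherwise. Define $M$ as in Lemma \ref{mask}. That lemma and Lemma \ref{chain} give
\[ \sum_{g\ne1}M(g)^2\le\kappa+2\sum_jv_j^2\le3\kappa. \]
Since $|u|\le Kw$, one has $\sum_j|X_j^2(g)|\le K^2M(g)$ for all $g$, and $X_j^2(1)\le K^2v_j$. Hence
\[ E(Q-1)^2=\sum_{g\ne1}|Q(g)|^2\le3K^4\kappa \]
and
\[ \sum_jE(X_j^4)=\sum_j\sum_g|X_j^2(g)|^2\le K^4\Big(\sum_jv_j^2+\sum_{g\ne1}M(g)^2\Big)\le4K^4\kappa. \]

The difference $Q-V$ is the sum of the orthogonal variables $X_j^2-E(X_j^2|\mathcal F_{j-1})$, so $E(Q-V)^2\le\sum_jE(X_j^4)$. It follows that
\[ E(V-1)^2\le2E(Q-1)^2+2E(Q-V)^2\le14K^4\kappa. \]
Theorem \ref{HB} now gives the result with $A=18^{1/5}A_0$. \end{proof}

\begin{proof}[Proof of Corollary \ref{multi}] Let $w$ be $(r|C_i|)^{-1/2}$ on each $C_i$ and $0$ elsewhere. It is admissible, and the hypotheses give $\kappa(w)\to0$. Given real $t_1,\dots,t_r$ with $\sum t_i^2=1$, let $u$ be $t_i|C_i|^{-1/2}$ on $C_i$ and $0$ elsewhere. Theorem \ref{general} with $K=\sqrt r$ shows that $\sum t_iW_{C_i}$ is asymptotically standard normal. The Cram\'er--Wold theorem completes the proof. \end{proof}

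{\bf Remark:} Classes with $C\ne C^{-1}$ are also covered, provided again that $C$ is not contained in an abelian normal subgroup. Let $w$ be constant on $C\cup C^{-1}$, and let $u=e^{it}w$ on $C$ and $u=e^{-it}w$ on $C^{-1}$. One finds that if $|C|\to\infty$ and $E(\sqrt2\,\mathrm{Re}\,W_C)^4\to3$, then $W_C$ tends to a standard complex normal variable.

\section{Random walk on irreducible representations}\label{walk}

Let $\pi$ be a unitary representation of $G$ of dimension $N$ with real valued character $\eta$, and put $\phi=\eta/N$. As in Section 7 of \cite{F2}, consider the Markov chain on $\Irr(G)$ with transition probabilities
\[ L(\lambda,\rho)=\frac{\dim(\rho)}{N\dim(\lambda)}\langle\chi^\rho,\eta\chi^\lambda\rangle. \]
Expanding $\eta\chi^\lambda$ in irreducible characters gives
\[ \sum_\rho L(\lambda,\rho)\frac{\chi^\rho(g)}{\dim(\rho)}=\phi(g)\frac{\chi^\lambda(g)}{\dim(\lambda)}. \]
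So the Markov operator acts on a central element $y$ by
\begin{equation}\label{mult} (Ly)(g)=\phi(g)y(g). \end{equation}

We show that two independent steps from a common starting point can be completed to a symmetric square. This replaces the operation of resampling two coordinates of a product space.

\begin{lemma}\label{square} There are random irreducible representations $\rho_1,\rho_2,\rho_3,\rho_4$ with the following properties.
\begin{enumerate}
\item Their joint law is invariant under the eight symmetries of a square with consecutive vertices $1,2,3,4$.
\item $\rho_1$ is Plancherel distributed. Given $\rho_1$, the representations $\rho_2$ and $\rho_4$ are independent, each with law $L(\rho_1,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $R$ be the regular representation. On $\CC G\otimes\CC^N\otimes\CC^N$ consider the representations
\[ U_1=R\otimes1\otimes1,\quad U_2=R\otimes\pi\otimes1,\quad U_3=R\otimes\pi\otimes\pi,\quad U_4=R\otimes1\otimes\pi. \]
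Let $e_\rho$ be the central idempotent corresponding to the indicator function of $\rho$. Given $\rho_1,\dots,\rho_4$, let $P_i$ be the orthogonal projection $U_i(e_{\rho_i})$, and let $\mu(\rho_1,\dots,\rho_4)$ be the normalized trace of $P_1P_2P_3P_4$. These numbers sum to $1$, since $\sum_\rho e_\rho=1$.

Because the idempotents are central, $P_1$ commutes with every $U_i(g)$, while $P_2$ and $P_4$ commute with every $U_3(g)$. So $P_1$ and $P_3$ commute with all four projections. Hence
\[ P_1P_2P_3P_4=(P_1P_3P_2)(P_1P_3P_4) \]
is a product of two orthogonal projections, and its trace is nonnegative. Thus $\mu$ is a probability measure. The trace does not depend on the order of these two factors. Exchanging the two copies of $\CC^N$ therefore shows that $\mu$ is symmetric in $\rho_2$ and $\rho_4$.

Expanding the idempotents gives
\[ \mu(\rho_1,\dots,\rho_4)=\sum_{g_1g_2g_3g_4=1}\phi(g_2g_3)\,\phi(g_3g_4)\prod_{i=1}^4e_{\rho_i}(g_i). \]
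In this sum $g_4g_1=(g_2g_3)^{-1}$, so $\phi(g_4g_1)=\phi(g_2g_3)$. Hence $\mu$ is invariant under cyclic shifts of its arguments. This proves (1).

Summing the last display over $\rho_3$ leaves only the terms with $g_3=1$. By (\ref{mult}), the result is
\[ \tr\big(e_{\rho_1}(Le_{\rho_2})(Le_{\rho_4})\big)=\frac{\dim(\rho_1)^2}{|G|}L(\rho_1,\rho_2)L(\rho_1,\rho_4). \]
This proves (2). \end{proof}

In particular the pair $(\rho_1,\rho_2)$ is exchangeable. The next estimate is what produces the exponent $\frac12$ in Theorem \ref{main}. The analogous quantity for $U$-statistics was bounded by D\"obler \cite{Do}, and the symmetrization below is modelled on the independent case.

\begin{prop}\label{odd} Let $W$ be a real function on $\Irr(G)$ with $LW=(1-\epsilon)W$, and put $D=W(\rho_1)-W(\rho_2)$. Then
\[ E\Big[\big(E(D|D|\mid\rho_1)\big)^2\Big]\le\frac23\,\epsilon\,E(D^4). \] \end{prop}

\begin{proof} Let $f(t)=t|t|$. The increments along the other three sides of the square are
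\[ \tilde D=W(\rho_4)-W(\rho_3),\quad B=W(\rho_1)-W(\rho_4),\quad\tilde B=W(\rho_2)-W(\rho_3). \]
By part 2 of Lemma \ref{square}, the quantity to be bounded is $I=E(f(D)f(B))$.

The reflection $(12)(34)$ sends $(D,\tilde D,B,\tilde B)$ to $(-D,-\tilde D,\tilde B,B)$, and the reflection $(14)(23)$ sends it to $(\tilde D,D,-B,-\tilde B)$. Since $f$ is odd,
\[ 4I=E\big[(f(D)-f(\tilde D))(f(B)-f(\tilde B))\big]. \]
The reflection $(24)$ exchanges the two factors on the right. So the Cauchy--Schwarz inequality gives $4I\le E(f(D)-f(\tilde D))^2$.

For real $s,t$ one has the Stroock--Varopoulos inequality
\[ (f(s)-f(t))^2=\Big(\int_t^s2|z|\,dz\Big)^2\le\frac43(s-t)(s^3-t^3). \]
As $D$ and $\tilde D$ are exchangeable, it follows that
\[ I\le\frac13E\big[(D-\tilde D)(D^3-\tilde D^3)\big]=\frac23E\big[D^3(D-\tilde D)\big]. \]
By Lemma \ref{square}, given $(\rho_1,\rho_2)$ the law of $\rho_4$ is $L(\rho_1,\cdot)$ and the law of $\rho_3$ is $L(\rho_2,\cdot)$. Hence $E(\tilde D\mid\rho_1,\rho_2)=(1-\epsilon)D$, and so $E[D^3(D-\tilde D)]=\epsilon E(D^4)$. \end{proof}

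\section{A Berry--Esseen bound for character ratios}\label{stein}

This section proves Theorem \ref{main}, using the following form of Stein's method.

\begin{theorem}\label{SZ} (\cite{SZ}, Theorem 2.1) Let $(W,W')$ be an exchangeable pair of real random variables with variance $1$, and put $D=W-W'$. Suppose that $E(D|W)=\epsilon W$ with $0<\epsilon<1$. Then for all real $x$,
\[ |P(W\le x)-\Phi(x)|\le E\Big|1-\frac{E(D^2|W)}{2\epsilon}\Big|+\frac1\epsilon E\big|E(D|D|\mid W)\big|. \] \end{theorem}

Let $C$ be as in Theorem \ref{main}, and put $N=|C|$, $\kappa=\kappa(C)$ and $W=W_C$. Section \ref{moments} applies with $w=N^{-1/2}$ on $C$.

Let $\pi$ be the permutation representation of $G$ acting on $C$ by conjugation. For $g\in G$, let $\Omega_g$ be the set of elements of $C$ which do not commute with $g$. Then $1-\phi(g)=|\Omega_g|/N$. For $a\in C$ this number is $p(a)$, and we denote it by $\epsilon$. The element $a$ fixes itself and acts nontrivially on $C$, so it moves at least two points. Together with Proposition \ref{commute}, this gives
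\begin{equation}\label{eps} \frac2N\le\epsilon<1,\qquad\epsilon\le\kappa. \end{equation}

By (\ref{mult}), $LW=(1-\epsilon)W$. Write $W$ and $W'$ for $W(\rho_1)$ and $W(\rho_2)$, and put
\[ D=W-W',\qquad T=\frac{E(D^2\mid\rho_1)}{2\epsilon}. \]
The identities for $T$ and $E(D^4)$ in the next proof are essentially those of Section 3 of \cite{F4}. What is new is that for our choice of $\pi$ both quantities are controlled by $\kappa$.

\begin{lemma}\label{two} One has $E(T-1)^2\le3\kappa$ and $E(D^4)\le38\,\epsilon\kappa$. \end{lemma}

\begin{proof} Expanding $D^2$ gives
\begin{equation}\label{Tid} 2\epsilon T=L(W^2)-(1-2\epsilon)W^2. \end{equation}
So by (\ref{mult}),
\[ T=\frac1N\sum_{a,b\in C}m(a,b)\,ab,\qquad m(a,b)=1-\frac{|\Omega_{ab}|}{2\epsilon N}. \]
In particular $T(1)=1$.

The set $\Omega_{ab}$ is contained in $\Omega_a\cup\Omega_b$ and contains the symmetric difference of $\Omega_a$ and $\Omega_b$. Since $|\Omega_a|=|\Omega_b|=\epsilon N$, it follows that
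\[ 0\le m(a,b)\le\frac{|\Omega_a\cap\Omega_b|}{\epsilon N}\le1. \]
Each $c\in C$ lies in $\Omega_b$ for exactly $\epsilon N$ elements $b\in C$. Hence the average of $m(a,b)$ over $C\times C$ is at most $\epsilon$. Lemma \ref{mask} now gives
\[ E(T-1)^2\le E(W^2T)-1\le\kappa+2\epsilon. \]
By (\ref{eps}) this proves the first assertion.

For the second, exchangeability and (\ref{Tid}) give
\begin{align*}
E(D^4)&=2E(W^4)-8E(W^3\cdot LW)+6E(W^2\cdot L(W^2))\\
&=\epsilon\big(12E(W^2T)-4E(W^4)\big).
\end{align*}
Since $E(W^4)=3+\kappa-3/N$, we conclude from (\ref{eps}) that
\[ \frac{E(D^4)}{\epsilon}\le8\kappa+24\epsilon+\frac{12}{N}\le38\kappa. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Positivity of $\kappa$ is contained in (\ref{eps}). Apply Theorem \ref{SZ}. By Jensen's inequality, neither error term decreases when one conditions on $\rho_1$ in place of $W$. By Lemma \ref{two}, the first term is then at most $\sqrt{3\kappa}$. By Proposition \ref{odd} and Lemma \ref{two}, the second is at most
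\[ \frac1\epsilon\sqrt{\frac23\,\epsilon\cdot38\,\epsilon\kappa}=\sqrt{\frac{76}{3}\kappa}. \]
Finally $\sqrt3+\sqrt{76/3}<7$. \end{proof}

\section{Transpositions and cycles}\label{examples}

Let $H$ be any finite group, and let $k(H)$ be its number of conjugacy classes. View $H\wr S_n$ as the group of $n\times n$ monomial matrices with nonzero entries in $H$. For $i<j$ and $y\in H$, let $t_{ij}(y)$ have $y$ in position $(i,j)$, $y^{-1}$ in position $(j,i)$, and $1$ in the diagonal positions of the other rows. These involutions form the conjugacy class $C$ of a transposition, and $|C|=|H|\binom n2$.

\begin{prop}\label{wreath} For $n\ge3$ and all real $x$,
\[ |P(W_C\le x)-\Phi(x)|\le7\sqrt{\frac{2n-4+k(H)}{\binom n2}}. \]
Thus $W_C$ is asymptotically normal whenever $k(H)=o(n^2)$. For trivial $H$ the bound is at most $14n^{-1/2}$. \end{prop}

\begin{proof} Since $n\ge3$, the elements of $C$ do not all commute. Let $r(g)$ be the number of ways to write $g$ as a product of two elements of $C$. Fix $a=t_{12}(1)$, so that
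\[ E(W_C^4)=\frac1{|C|}\sum_{b\in C}r(ab). \]
If two elements of $C$ lie over different transpositions, then their entries are determined by those transpositions and by the product. There are four cases for $b$.
\begin{enumerate}
\item For $|H|\binom{n-2}2$ elements $b$, the underlying transposition is disjoint from $(12)$. Here $r(ab)=2$.
\item For $2(n-2)|H|$ elements $b$, it shares one symbol with $(12)$. A $3$-cycle is a product of two transpositions in three ways, and the Hurwitz moves realize all three. So $r(ab)=3$.
\item If $b=t_{12}(y)$ with $y\ne1$, then $ab$ is diagonal with entries $y^{-1},y,1,\dots,1$. Its factorizations are $t_{12}(z)t_{12}(yz)$ with $z$ commuting with $y$. Summing the centralizer orders over $y\ne1$ gives $|H|(k(H)-1)$.
\item If $b=a$, then $r(ab)=|C|$.
\end{enumerate}
Adding these contributions,
\[ E(W_C^4)=3+\frac{2n-7+k(H)}{\binom n2}. \]
Now apply Theorem \ref{main}, using $|C|\ge\binom n2$. \end{proof}

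{\bf Remark:} For abelian $H$ the condition $k(H)=o(n^2)$ is also necessary. Decompose the regular representation according to the characters $(\theta_1,\dots,\theta_n)$ of $H^n$. The sum $\sum_yt_{ij}(y)$ vanishes on the components with $\theta_i\ne\theta_j$. Hence $P(W_C=0)\ge\prod_{i<n}(1-i/|H|)$, which stays away from $0$ as $n\to\infty$ if $|H|/n^2$ does.

\medskip
We now return to the variables $W_k$ of Theorem \ref{kerov}.

\begin{lemma}\label{wick} For fixed $k_1,\dots,k_4\ge2$,
\[ E(W_{k_1}W_{k_2}W_{k_3}W_{k_4})=\delta_{k_1k_2}\delta_{k_3k_4}+\delta_{k_1k_3}\delta_{k_2k_4}+\delta_{k_1k_4}\delta_{k_2k_3}+O(1/n). \] \end{lemma}

\begin{proof} Put $s=k_1+\cdots+k_4$. The left side is the number of solutions of $a_1a_2a_3a_4=1$ with $a_i$ a $k_i$-cycle, divided by the square root of the product of the four class sizes. This denominator has order $n^{s/2}$.

Each nontrivial orbit of $\langle a_1,\dots,a_4\rangle$ contains the supports of at least two of the cycles. If there are two such orbits, then the cycles form two inverse pairs with disjoint supports. These solutions contribute the stated main term, up to $O(1/n)$.

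Otherwise there is one nontrivial orbit, of size $d$ say. The Riemann--Hurwitz inequality for a transitive factorization of the identity \cite{R} gives $\sum_i(k_i-1)\ge2d-2$, so $d\le s/2-1$. There are $O(n^{s/2-1})$ such solutions. \end{proof}

Lemma \ref{wick} and Corollary \ref{multi} give a martingale proof of Theorem \ref{kerov}. Lemma \ref{wick} and Theorem \ref{main} give the rate conjectured in \cite{F4}.

\begin{cor} For each $k\ge2$ there is a constant $A_k$ such that $|P(W_k\le x)-\Phi(x)|\le A_kn^{-1/2}$ for all $n\ge k$ and all real $x$. \end{cor}

\section{Sharpness}\label{sharp}

The moments of $W_C$ count products of elements of $C$ which equal the identity. So the law of $W_C$ can be computed in the regular representation of any subgroup containing $C$. We use this in both of the following propositions.

The first shows that Theorem \ref{main} is optimal up to the value of the constant.

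\begin{prop} For each $n\ge1$ there is a pair $(G,C)$ satisfying the hypotheses of Theorem \ref{main} with $E(W_C^4)=3$, $\kappa(C)=1/n$, and
\[ \sup_x|P(W_C\le x)-\Phi(x)|\ge\tfrac15\sqrt{\kappa(C)}. \] \end{prop}

\begin{proof} Let $G=S_3\wr S_n$. Let $C$ consist of the $3n$ elements of $S_3^n$ having a transposition in one coordinate and the identity elsewhere. Then $W_C$ has the law of $n^{-1/2}(\xi_1+\cdots+\xi_n)$, where the $\xi_i$ are independent copies of the variable for $S_3$ described in the introduction. Since $E(\xi_i^4)=3$, one has $E(W_C^4)=3$.

The variable $W_C$ takes no value in the interval $(0,\sqrt{3/n})$. So the supremum is at least $\frac12\big(\Phi(\sqrt{3/n})-\frac12\big)$. By concavity of $\Phi$ on $[0,\infty)$, this is at least $\frac12\big(\Phi(\sqrt3)-\frac12\big)n^{-1/2}>\frac15n^{-1/2}$. \end{proof}

The second shows that the exception for abelian normal subgroups is unavoidable. The example is the classical one of dual BCH codes \cite{MS}.

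\begin{prop} For each $h\ge2$ there is a sequence of finite groups and real classes, with $|C|\to\infty$, such that the first $2h$ moments of $W_C$ converge to the standard normal moments but $W_C$ is not asymptotically normal. \end{prop}

\begin{proof} Let $q$ be a power of $2$. Let $G=\mathbb F_q^h\rtimes\mathbb F_q^*$, where $t\in\mathbb F_q^*$ multiplies the $i$th coordinate by $t^{2i-1}$. Then
\[ C=\{(t,t^3,\dots,t^{2h-1}):t\in\mathbb F_q^*\} \]
is a conjugacy class of involutions in the abelian normal subgroup $\mathbb F_q^h$.

Suppose that a list of at most $2h$ elements of $C$ sums to zero. Let $J$ be the set of parameters $t$ occurring an odd number of times. Then $\sum_{t\in J}t^i=0$ for all odd $i<2h$, and by squaring the same holds for all $1\le i\le2h$. Since $|J|\le2h$, the nonvanishing of Vandermonde determinants forces $J=\emptyset$. So the first $2h$ moments of $W_C$ are those of a normalized sum of $q-1$ independent signs, and they converge to the normal moments as $q\to\infty$.

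On the other hand, $W_C$ has the law of
\[ \frac1{\sqrt{q-1}}\sum_{t\ne0}\theta(c_1t+c_2t^3+\cdots+c_ht^{2h-1}), \]
where $\theta$ is a fixed nontrivial additive character of $\mathbb F_q$ and $(c_1,\dots,c_h)$ is uniform. Weil's bound (\cite{LN}, Theorem 5.38) states that $|\sum_{t\in\mathbb F_q}\theta(f(t))|\le(d-1)\sqrt q$ if $f$ has degree $d$ prime to $q$. So for large $q$, $P(|W_C|\le2h)\ge1-q^{-h}$. This rules out a standard normal limit. \end{proof}

{\bf Remarks:}
\begin{enumerate}
\item The condition $E(W_C^4)\to3$ is sufficient for asymptotic normality but not necessary. Let $q$ be a power of $2$, and let $C'$ be the class of the $q^2-1$ involutions in $SL_2(q)$. Apart from the trivial and Steinberg characters, the irreducible characters have degree $q\pm1$ and value $\pm1$ on $C'$. So $|W_{C'}|\to1$ in probability, while the trivial character alone contributes $(q^2-1)/q$ to $E(W_{C'}^4)$. Let $C$ be the product of $C'$ with the class of transpositions, in $SL_2(q)\times S_n$. As $q,n\to\infty$, the variable $W_C$ is asymptotically normal, yet $E(W_C^4)\to\infty$.
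\item Among nonabelian simple groups, $\kappa(C)$ can be small only for the alternating groups. By a theorem of Liebeck and Saxl (\cite{LS}, Theorem 2), which uses the classification, a nonidentity element of any other nonabelian simple group moves at least a third of the points in every nontrivial primitive action. The same then holds in every nontrivial transitive action, in particular in the conjugation action on $C$. So $\kappa(C)\ge\frac13$ by (\ref{eps}).
\end{enumerate}

\end{document}
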